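\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}

\title[Robust non-uniform expansion]{Robust non-uniform expansion, fat
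horseshoes and H\"older continuity of physical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $C^2$ non-uniformly expanding local diffeomorphism is
statistically stable in the $C^1$ topology if, and only if, all
$C^1$-nearby maps are non-uniformly expanding. No uniformity of exponents
or of tails is assumed. The physical measures of such a map mix
exponentially up to a period, and a unique physical measure has a density
which is a H\"older function of the map in $L^1$, among $C^2$-bounded
perturbations. We give versions for random perturbations, and prove $L^1$
continuity for maps with arbitrary critical sets under uniformly slow
approximation. The main tool is that, in every dimension, an expanding
horseshoe with small escape rate acquires an absolutely continuous
invariant measure after a small $C^1$ perturbation.
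\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $M$ be a compact connected boundaryless Riemannian manifold of
dimension $d$, with normalized volume $m$. The \emph{limit measures} of an
orbit $(x_j)_{j\ge0}$ are the weak$^*$ accumulation points of
$\frac1n\sum_{j<n}\delta_{x_j}$. An invariant probability measure of a map
$f:M\to M$ is \emph{physical} if it is the only limit measure for a set of
initial points of positive volume, called its \emph{basin}. Unless a
measure is specified, ``almost every'' refers to $m$.

A map is never known exactly, so one wants physical measures to change
little when the map does. For non-uniformly expanding maps this is usually
deduced from uniform estimates on the time that orbits need to start
expanding. Here we show that such estimates follow from the mere
persistence of asymptotic expansion under $C^1$ perturbations.

\subsection{Non-uniform expansion and the Entropy Formula}
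\label{ss:earlier}

For a $C^1$ map $g$ we write $J_g=|\det Dg|$ and
$\vf_g(x)=\log\|Dg(x)^{-1}\|$, with $\vf_g=+\infty$ at critical points.
Birkhoff sums are denoted by $S_n$. The map $g$ is \emph{non-uniformly
expanding}, with \emph{exponent bound} $c>0$, if
\[
\limsup_{n\to\infty}\frac1nS_n\vf_g(x)\le-c
\quad\text{for almost every }x .
\]
We use the following two known facts about a $C^2$ local diffeomorphism
$f$.
\begin{itemize}
\item If $f$ is non-uniformly expanding, then it has finitely many ergodic
absolutely continuous invariant probability measures, and their basins
cover almost all of $M$. Their convex hull is the set $\cA(f)$ of all
absolutely continuous invariant probability measures \cite{ABV}.
\item An invariant probability measure $\nu$ whose Lyapunov exponents are
all positive $\nu$-almost everywhere is absolutely continuous if it
satisfies the Entropy Formula $h_\nu(f)=\int\log J_f\,d\nu$ \cite{QZ}.
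\end{itemize}

Alves and Viana \cite{AV} and Alves \cite{Al04} proved $L^1$ continuity of
the invariant density in families with uniformly summable tails of return
or expansion times. The corresponding results for random perturbations are
in \cite{AA,AVi}, and rates of mixing are derived from tail estimates in
\cite{ALP,Go}. Stronger forms of stability hold for explicit open classes
of local diffeomorphisms \cite{CV}. For partially hyperbolic
diffeomorphisms, Andersson and V\'asquez showed that non-uniform expansion
is not an open property, and obtained statistical stability from a
condition on all Gibbs $u$-states \cite{AnV1,AnV2}.

Ara\'ujo \cite[Theorems 3--5]{Ar} proposed to replace tail estimates by
robustness. He considers families of non-uniformly expanding maps with a
common exponent bound and slow approximation to a non-flat critical set.
His continuity theorem states that the physical measure varies
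continuously in the weak$^*$ topology if it is unique and these properties
survive some random perturbation. The idea, which we also use, is that a
limit $\nu$ of physical measures inherits the inequality
$h_\nu(f)\ge\int\log J_f\,d\nu$. To conclude, however, one needs almost
every ergodic component of $\nu$ to be expanding, and a common exponent
bound controls only their average. The difficulty is real. Dobbs and Todd
\cite[\S1.3]{DT} give piecewise smooth interval maps whose absolutely
continuous measures have entropy bounded away from zero and converge to a
measure with an atom. We prove that robustness in the $C^1$ topology
excludes such components.

\subsection{Local diffeomorphisms}

A generic $C^1$ map has no absolutely continuous invariant probability
measure \cite{AB}, so we formulate stability through limit measures. A
$C^2$ non-uniformly expanding local diffeomorphism $f$ is
\emph{$C^1$-statistically stable} if, for every weak$^*$ neighborhood $\cN$
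of $\cA(f)$ and every $C^1$ map $g$ sufficiently $C^1$-close to $f$, all
limit measures of almost every $g$-orbit belong to $\cN$. See \cite{AS} for
related results and questions on $C^1$ maps.

\begin{theorem}\label{t:main}
For a $C^2$ map $f:M\to M$ the following are equivalent.
\begin{enumerate}
\item Every $C^1$ map $g$ in some $C^1$ neighborhood of $f$ satisfies
$\liminf_n\frac1nS_n\vf_g<0$ almost everywhere.
\item Some $C^1$ neighborhood of $f$ consists of non-uniformly expanding
local diffeomorphisms with a common exponent bound.
\item $f$ is a $C^1$-statistically stable non-uniformly expanding local
diffeomorphism.
\end{enumerate}
\end{theorem}

Although condition (1) contains no rate, it has quantitative consequences.
For a set of maps $\cU$ we denote by $\cU_R$ the subset of those which are
$C^2$, with $C^2$ norm at most $R$.

\begin{theorem}\label{t:holder}
Let $f$ satisfy the conditions of Theorem~\ref{t:main}.
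\begin{enumerate}
\item For every ergodic $\mu\in\cA(f)$ there are $p\ge1$, $C>0$ and
$\vartheta<1$ such that each ergodic component $\mu'$ of $\mu$ for $f^p$
satisfies
\[
\Big|\int u\cdot(v\circ f^{pn})\,d\mu'-\int u\,d\mu'\int v\,d\mu'\Big|
\le C\vartheta^n\|u\|_{\Lip}\|v\|_\infty
\]
for all $n\ge0$, all Lipschitz $u$ and all bounded measurable $v$.
\item Suppose that $\cA(f)$ is a single point. For every $R$ there are a
$C^1$ neighborhood $\cU$ of $f$ and $C,\gamma>0$ such that each
$g\in\cU_R$ has a unique invariant probability density $\rho_g$, and
\[
\|\rho_g-\rho_{g'}\|_{1}\le C\dist_{C^1}(g,g')^\gamma
\quad\text{for all }g,g'\in\cU_R .
\]
\end{enumerate}
\end{theorem}

No better modulus of continuity holds in this generality.

\begin{proposition}\label{p:sharp}
For every $\gamma\in(0,1]$ there is a $C^\infty$ family $(f_t)$ of maps of
$\bT^2$, each as in Theorem~\ref{t:holder}(2), such that
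$\|\rho_{f_t}-\rho_{f_0}\|_1$ is not $O(|t|^\gamma)$ as $t\to0$.
\end{proposition}

\subsection{Maps with critical sets}

A critical point can be spread over an open set by a $C^1$ perturbation.
We therefore ask for robustness only after truncation. For $L\ge0$ put
$\vf_g^L=\min\{\vf_g,L\}$. We call $f$ \emph{robustly non-uniformly
expanding} if there is $c>0$ such that, for every $L$, all $C^1$ maps $g$ in
some $C^1$ neighborhood $\cU(L)$ of $f$ satisfy
\begin{equation}\label{e:robust}
\limsup_{n\to\infty}\frac1nS_n\vf^L_g(x)\le-c
\quad\text{for almost every }x .
\end{equation}
For a local diffeomorphism this is condition (2) of Theorem~\ref{t:main}.

\begin{theorem}\label{t:critical}
Let $f$ be a robustly non-uniformly expanding $C^2$ map. Let $g_k\to f$ in
the $C^1$ topology with bounded $C^2$ norms, and let $\mu_k=\rho_km$ be
$g_k$-invariant probability measures such that
\begin{equation}\label{e:slow}
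\lim_{L\to\infty}\limsup_{k\to\infty}\int(\vf_{g_k}-L)^+\,d\mu_k=0 .
\end{equation}
Then $(\rho_k)$ is relatively compact in $L^1(m)$ and its accumulation
points are $f$-invariant densities. In particular $f$ has an invariant
probability density, and if it is unique then $\rho_k$ converges to it in
$L^1$.
\end{theorem}

Nothing is assumed about the shape of the critical set. For uniformly
non-flat critical sets, \eqref{e:slow} follows from slow approximation in
the sense of \cite{ABV,Ar} with constants independent of $k$.

\subsection{Random perturbations and stationary measures}

A sequence of maps $(g_j)_{j\ge0}$ defines orbits $x_0=x$,
$x_{j+1}=g_j(x_j)$. We call $f$ \emph{robustly non-uniformly expanding for
random orbits} if \eqref{e:robust} holds for every sequence in $\cU(L)$,
with the sum $\sum_{j<n}\vf^L_{g_j}(x_j)$. This is automatic when
$\int\vf_f\,d\nu\le-2c$ for all invariant probability measures $\nu$, as
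for Collet--Eckmann rational maps whose Julia set is the sphere \cite{PRS}.
The maps of Proposition~\ref{p:sharp} are examples which have saddles.

If $\theta$ is a probability measure on the space of maps, a probability
measure $\mu$ on $M$ is \emph{stationary} if $\mu=\int g_*\mu\,d\theta(g)$.
We impose no non-degeneracy on $\theta$.

\begin{theorem}\label{t:random}
Let $f$ be a $C^2$ map which is robustly non-uniformly expanding for random
orbits.
\begin{enumerate}
\item Theorem~\ref{t:critical} holds for absolutely continuous stationary
measures $\mu_k$ of laws $\theta_k$ whose supports are uniformly
$C^2$-bounded and shrink to $f$ in the $C^1$ topology. The integral in
\eqref{e:slow} is then $\iint(\vf_g-L)^+d\mu_k\,d\theta_k(g)$.
\item If $f$ is a local diffeomorphism, then for every neighborhood $\cN$
of $\cA(f)$ there is a $C^1$ neighborhood $\cU$ of $f$ such that, for every
sequence in $\cU$, all limit measures of almost every orbit lie in $\cN$.
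\item If moreover $\cA(f)$ is a single point, then for every $R$ there are
$\cU,C,\gamma$ such that each law $\theta$ on $\cU_R$ has a unique
stationary density $\rho_\theta$, and
$\|\rho_\theta-\rho_{\theta'}\|_1\le CW(\theta,\theta')^\gamma$. Here $W$
is the $1$-Wasserstein distance associated with $\dist_{C^1}$.
\end{enumerate}
Conversely, a $C^2$ non-uniformly expanding local diffeomorphism with the
property in \emph{(2)} is robustly non-uniformly expanding for random
orbits.
\end{theorem}

Our hypotheses concern all small $C^1$ perturbations, whereas robustness in
\cite{Ar} refers to one family of random perturbations. They are therefore
not implied by those of \cite{Ar}. For local diffeomorphisms,
Theorems~\ref{t:main} and~\ref{t:random} show that they are necessary for
the stability we obtain. We do not know whether non-uniform expansion on a
$C^2$ neighborhood implies stability in the $C^2$ topology, nor whether
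robustness implies robustness for random orbits.

Section~\ref{s:tech} states two technical theorems, which are proved in
Section~\ref{s:proofs}. The results above are deduced from them in
Section~\ref{s:stab}.

\section{Fat horseshoes and gaps between hyperbolic times}
\label{s:tech}

The plan is as follows. If long waits for expansion were not exponentially
rare, they could be assembled into a weakly expanding horseshoe with small
escape rate. A small perturbation would give this horseshoe positive
volume, contradicting robustness.

\subsection{Horseshoes with small escape rate}

Let $g$ be a $C^1$ map of $M$, or of a disjoint union of finitely many
copies of $M$. A \emph{horseshoe of period $N$ and rate $a>0$} consists of
a closed convex geodesic ball $D$ and $C^1$ maps
$F_1,\dots,F_q:D\to\operatorname{int}D$ with disjoint images, such that
$g^N\circ F_i=\id$ and $S_N\vf_g\le-aN$ on each $F_i(D)$. Its \emph{weight}
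is
\[
Z=\sum_i\min_D|\det DF_i| .
\]
The $F_i$ are contractions. Their limit set $\Lambda_0$ carries the
Bernoulli measure $\nu_0$ with probabilities
$p_i=Z^{-1}\min_D|\det DF_i|$, and $\nu=\frac1N\sum_{j<N}g^j_*\nu_0$ is
$g$-invariant.

\begin{theorem}[Fattening of horseshoes]\label{t:fat}
Given $a,\eta>0$ there is $\ep>0$, depending only on $a$, $\eta$ and $M$,
with the following property. If $g$ has a horseshoe of period $N$, rate $a$
and weight $Z\ge e^{-\ep N}$, then there is a $C^1$ diffeomorphism $h$ with
$\dist_{C^1}(h,\id)<\eta$ such that $h\circ g$ has an ergodic absolutely
continuous invariant probability measure. This measure can be taken in any
prescribed weak$^*$ neighborhood of $\nu$.
\end{theorem}

The first $C^1$ horseshoe of positive volume is due to Bowen \cite{Bo}. In
Theorem~\ref{t:fat} the horseshoe is given and need not be conformal or
dominated. It is essential that $\ep$ does not depend on it.

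\subsection{Hyperbolic times}

We use a variant of the hyperbolic times of \cite{Al00,ABV}. Fix $a,b>0$,
$L\ge0$ and a set $\cG$ of $C^1$ maps with $\|Dg\|\le e^b$. Put
$E_g=(\vf_g-L)^+$, so that $\vf_g=\vf_g^L+E_g$ and $\vf^L_g\ge-b$. Along an
orbit of a sequence in $\cG$ we write $\vf_j=\vf_{g_j}(x_j)$,
$E_j=E_{g_j}(x_j)$ and $g^n=g_{n-1}\circ\dots\circ g_0$. We say that
$n\ge1$ is a \emph{hyperbolic time} for $x$, and write $x\in H_n$, if
\[
E_j+\sum_{l=j}^{n-1}(\vf_l+a)\le0\quad\text{for all }0\le j<n .
\]
In that case $n-j$ is a hyperbolic time for $x_j$ and the shifted sequence,
for each $j<n$. Moreover $n+n'$ is then a hyperbolic time for $x$ exactly
when $n'$ is one for $x_n$.

\begin{lemma}\label{l:pliss}
$\sum_{l<T}(\vf_l+E_l+a)\ge-b\cdot\#\{n\le T:x\in H_n\}$ for every $T$.
\end{lemma}

\begin{proof}
Suppose that $[1,n]$ contains no hyperbolic time. Since $x\notin H_n$, the
sum over some interval $[j,n)$ is positive. Repeating this with $j$ in
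place of $n$, we see that the sum over $[0,n)$ is positive. Now cut $[0,T)$
at the hyperbolic times. The last term of each complete piece is at least
$-b$, and the remaining terms of each piece have a non-negative sum.
\end{proof}

Let $0<\kappa\le a/2$, and let $\delta>0$ be smaller than the convexity
radius of $M$. Consider the following condition.
\begin{itemize}
\item[(D1)] If $g\in\cG$ and $\vf_g(x)<\infty$, then on
$B(x,\delta e^{-E_g(x)})$ the functions $\vf_g$ and $\log J_g$ differ from
their values at $x$ by at most $\kappa$.
\end{itemize}

\begin{lemma}\label{l:branch}
Assume \emph{(D1)} and let $x\in H_n$. There is an inverse branch $F$ of
$g^n$ on $\overline B(x_n,\delta)$ with $F(x_n)=x$ and
\[
\|D(g^j\circ F)\|\le e^{-E_j-a(n-j)/2}\quad\text{for }0\le j<n .
\]
Different points of $H_n$ with the same image $x_n$ give branches with
disjoint images.
\end{lemma}

\begin{proof}
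Lift the radii of the ball through $g_{n-1},\dots,g_0$ in turn. As long as
the lift at time $j$ stays in $B(x_j,\delta e^{-E_j})$, derivatives are
bounded by $\exp\sum_{l=j}^{n-1}(\vf_l+\kappa)\le e^{-E_j-a(n-j)/2}$. So
the lift cannot reach the boundary of that ball. The last assertion follows
from uniqueness of lifts.
\end{proof}

We call $F$ a \emph{hyperbolic branch}. The second condition involves
constants $K\ge1$ and $\tau\ge0$.
\begin{itemize}
\item[(D2)] Every hyperbolic branch of length $n$ satisfies
$\max|\det DF|\le Ke^{\tau n}\min|\det DF|$.
\end{itemize}
Let $\cL^nv(y)=\sum v(x)/J_{g^n}(x)$, the sum being over the non-critical
preimages $x$ of $y$ under $g^n$. Since the images of the branches are
disjoint, (D2) gives
\begin{equation}\label{e:bounded}
\|\cL^n1_{H_n}\|_\infty\le K'e^{\tau n},\qquad
K'=K/\min_ym(B(y,\delta)).
\end{equation}

A sequence of period $N$ defines the map $(x,j)\mapsto(g_j(x),j+1)$ of
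$M\times\bZ/N\bZ$. The \emph{maps generated by $\cG$} are these maps if
$\cG$ has more than one element, and only $g$ itself if $\cG=\{g\}$. For
$c,\eta>0$, robustness will be used in the following form.
\begin{itemize}
\item[(H)] If $g$ is generated by $\cG$ and $h$ is a $C^1$ diffeomorphism
with $\dist_{C^1}(h,\id)<\eta$, then $\int\vf^L_{h\circ g}\,d\mu\le-c$ for
every ergodic absolutely continuous invariant probability measure $\mu$ of
$h\circ g$.
\end{itemize}

\begin{theorem}[Long gaps are exponentially rare]\label{t:gaps}
Assume \emph{(H)} and let $0<a\le c/6$. There is
$\kappa=\kappa(a,c,\eta)\in(0,a/2]$ such that the following holds under
\emph{(D1)} and \emph{(D2)}. For every sequence in $\cG$, almost every $x$
with infinitely many hyperbolic times, and every $n\ge1$, the set of $i$
such that $[i,i+n]$ contains no hyperbolic time for $x$ has upper density
at most
\[
\frac{\overline E(x)}a+C\big(\tau+Ke^{-\beta n}\big),\qquad\text{where }
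\overline E(x)=\limsup_{T\to\infty}\frac1T\sum_{j<T}E_j .
\]
The constants $C,\beta>0$ depend only on $M,a,b,c,\eta,\delta$.
\end{theorem}

\section{Proof of the results on horseshoes and hyperbolic times}
\label{s:proofs}

\subsection{Continuation of a horseshoe}

We begin the proof of Theorem~\ref{t:fat}. The invariant set
$\Lambda=\bigcup_{j<N}g^j(\Lambda_0)$ is a finite union of homeomorphic
copies of $\Lambda_0$, so it is compact and totally disconnected. It
therefore has a neighborhood which is a finite disjoint union of open sets
of arbitrarily small diameter. Using normal coordinates on each piece, we
identify this neighborhood with a bounded open subset of $\bR^d$, on which
the Riemannian metric is as close as we like to the Euclidean one. Until
the end of Subsection~\ref{ss:iteration}, distances and Jacobians are
Euclidean. This does not change the integral of the logarithm of a Jacobian
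against an invariant measure. Constants $C$ may depend on the horseshoe.

For $x\in\Lambda$, the local inverse $g_x^{-1}$ sending $g(x)$ to $x$ has
Lipschitz constant at most $e^{\vf_g(x)+a/4}$ on a ball of fixed radius.
Fix $t_0\le1/(2d)$, small compared with $\eta$, such that
$(1-t_0)^{-1}\le e^{a/4}$. Put
\[
t_1=t_0/4,\qquad\ep=t_1/4 .
\]
For a small $r_0>0$, depending on the horseshoe, let $\cH$ be the set of
homeomorphisms $h$ of $\bR^d$ with $\Lip(h-\id)\le t_0$ and
$\sup|h-\id|\le r_0$.

For $\omega\in\{1,\dots,q\}^{\bN}$ let $(x_j)$ be the $g$-orbit of the
point of $\Lambda_0$ with code $\omega$, and let $h\in\cH$. The map
$g_{x_j}^{-1}\circ h^{-1}$ sends $x_{j+1}$ to within $Cr_0$ of $x_j$. A
composition of $l$ consecutive such maps has Lipschitz constant at most
$Ce^{-al/2}$. Hence, if $r_0$ is small, backward iteration produces a
unique orbit $y_j^h=y_j^h(\omega)$ of $hg=h\circ g$ which stays within
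$Cr_0$ of $(x_j)$. For $h,h'\in\cH$ the same estimate gives
\begin{equation}\label{e:shadow}
|y_j^h-y_j^{h'}|\le C\sum_{l\ge j}e^{-a(l-j)/2}\,
\big|(h-h')(g(y_l^h))\big| .
\end{equation}
The map $\omega\mapsto y_0^h(\omega)$ is continuous and injective, and it
conjugates the shift to $(hg)^N$.

Let $\nu_h$ be the law of $y_j^h(\omega)$ when $\omega$ has the Bernoulli
distribution $(p_i)$ and $j$ is uniform in $\{0,\dots,N-1\}$. This measure
is invariant and ergodic for $hg$. Its entropy is
$\fh=-\frac1N\sum p_i\log p_i$, because for $(hg)^N$ the laws of $y_0^h$
and $y_j^h$ are factors of each other. By \eqref{e:shadow}, $\nu_h$ depends
continuously on $h$ for locally uniform convergence. Also $\nu_{\id}=\nu$,
and
\begin{equation}\label{e:defect}
\int\log J_g\,d\nu\le-\frac1N\sum_ip_i\log(Zp_i)\le\fh+\ep .
\end{equation}

\begin{lemma}\label{l:entropy}
If $h\in\cH$ is $C^1$, then $\fh\le\int\log J_{hg}\,d\nu_h$. For any
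$h\in\cH$ the measure $\nu_h$ is either singular or absolutely continuous,
and in the second case $\fh=\int\log J_{hg}\,d\nu_h$.
\end{lemma}

\begin{proof}
When $h$ is $C^1$ all Lyapunov exponents of $\nu_h$ are positive, so the
first assertion is Ruelle's inequality \cite{Ru}. In general $hg$ is
locally bi-Lipschitz near $\Lambda$. Thus the singular and absolutely
continuous parts of $\nu_h$ are invariant, and one of them vanishes.
Suppose that the law of $y_0^h$ has a density $u$. Then
$u((hg)^Ny)J_{(hg)^N}(y)=u(y)/p_i$ at almost every $y$ with $u(y)>0$ whose
code begins with $i$. So $\log J_{(hg)^N}+\log p_i$ is a bounded function
which is a measurable coboundary, and its integral is zero.
\end{proof}

\subsection{A fixed point argument}

A singular measure can be compressed by a vector field with small
derivative. By Lemma~\ref{l:entropy}, the Jacobian along the horseshoe
cannot be lowered by more than $\ep$ on average. Since the measure moves
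with the perturbation, we play these two facts against each other through a
fixed point.

The first fact comes by duality from a theorem of De Philippis and Rindler
\cite[Corollary 1.13]{DPR}: \emph{if $\sigma$ is a finite measure on
$\bR^d$ with values in $d\times d$ matrices and $\Div\sigma$ is a finite
measure, then $d\sigma/d|\sigma|$ has rank at most $d-1$ almost everywhere
for the singular part of $|\sigma|$.} The use below of a weak $L^1$
estimate together with positivity also comes from \cite{DPR}, where it is
traced to Allard's constancy lemma.

Let $\cK(t,s)$ be the set of maps $Y:\bR^d\to\bR^d$ with $\Lip Y\le t$ and
$\sup|Y|\le ts$. It is convex, and compact for locally uniform convergence.
Let $\chi_r$ be an even smooth mollifier at scale $r$, and let $\Psi_s$ be
the kernel of $(1-s^2\Delta)^{-1}$. The kernels $\Psi_s$ form an
approximate identity, with $\|\nabla\Psi_s\|_1=C_d/s$. We identify
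absolutely continuous measures with their densities.

\begin{lemma}\label{l:fixed}
Let $k\in\cH$ be $C^1$ and suppose that $k_Y=(\id+Y)\circ k\in\cH$ for all
$Y\in\cK(t,s)$. Put $\lambda_Y=(kg)_*\nu_{k_Y}$, so that
$\nu_{k_Y}=(\id+Y)_*\lambda_Y$. Assume that for some $\xi>0$
\[
\int\log J_{kg}\,d\nu_{k_Y}\le\fh+\xi\quad\text{for all }Y\in\cK(t,s),
\qquad w:=\frac\xi t+d\cdot t<1 .
\]
Then there is $Y\in\cK(t,s)$ such that $\lambda_Y$ and $\nu_{k_Y}$ are
absolutely continuous and
\begin{equation}\label{e:weak}
\Leb\{|\lambda_Y-\Psi_s*\lambda_Y|>u\}\le C_d\,w/u\quad\text{for all }u>0.
\end{equation}
\end{lemma}

\begin{proof}
For $r>0$ the function
\[
\Phi_r(X,Y)=\int\Div(\chi_r*X)\,d\lambda_{\chi_r*Y}
\]
is continuous on $\cK(t,s)^2$ and affine in $X$. The
Kakutani--Fan--Glicksberg theorem \cite{Gl}, applied to the set of
minimizers of $\Phi_r(\cdot,Y)$, gives $Y_r$ with
$\Phi_r(Y_r,Y_r)\le\Phi_r(X,Y_r)$ for all $X$. A matrix $A$ of norm at most
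$t$ satisfies $\log|\det(I+A)|\le\tr A+d\cdot t^2$. So
Lemma~\ref{l:entropy}, applied to $(\id+\chi_r*Y_r)\circ k$, yields
\[
\fh\le\fh+\xi+\Phi_r(Y_r,Y_r)+d\cdot t^2 .
\]
Hence $\Phi_r(X,Y_r)\ge-wt$ for every $X\in\cK(t,s)$. Let $Y$ be an
accumulation point of $\chi_r*Y_r$ as $r\to0$, and put
$\lambda=\lambda_Y$. Passing to the limit, and replacing $X$ by its
multiples, we get
\[
\Big|\int\Div X\,d\lambda\Big|\le
w\max\{\|DX\|_\infty,\ \|X\|_\infty/s\}
\quad\text{for all }X\in C^1_c(\bR^d,\bR^d).
\]
By the Hahn--Banach and Riesz theorems there are a matrix valued measure
$A$ and a vector valued measure $B$ such that
\begin{equation}\label{e:pde}
\nabla\lambda=\Div A-B/s,\qquad|A|(\bR^d)+|B|(\bR^d)\le w .
\end{equation}
Here $|A|$ is computed with the trace norm, which dominates the operator
norm.

Suppose that $\lambda$ is singular. The divergence of $\lambda I-A$ is a
measure, so by \cite{DPR} the matrix $I-dA/d\lambda$ is non-invertible
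$\lambda$-almost everywhere. Then $\|dA/d\lambda\|\ge1$, which gives
$|A|(\bR^d)\ge1>w$, a contradiction. By Lemma~\ref{l:entropy}, $\nu_{k_Y}$
and $\lambda$ are absolutely continuous.

Finally \eqref{e:pde} gives
\[
\lambda-\Psi_s*\lambda=-(1-s^2\Delta)^{-1}\big(s^2\Div\Div A-s\Div B\big).
\]
The operators $s^2\partial_i\partial_j(1-s^2\Delta)^{-1}$ and
$s\partial_i(1-s^2\Delta)^{-1}$ are Mikhlin multipliers, uniformly in $s$,
and so are uniformly of weak type $(1,1)$. Applying this to mollifications
of $A$ and $B$ and passing to the limit proves \eqref{e:weak}.
\end{proof}

\subsection{From Lipschitz to $C^1$ perturbations}\label{ss:iteration}

Here we finish the proof of Theorem~\ref{t:fat}. By \eqref{e:defect} and
\eqref{e:shadow}, Lemma~\ref{l:fixed} applies with $k=k_1=\id$, $t=t_1$,
$\xi=2\ep$ and any small $s=s_1$, since $w\le3/4$. We obtain a Lipschitz
map $h_1=\id+Y_1$ such that $\nu_{h_1}$ is absolutely continuous. We now
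smooth it and correct the error by a much smaller perturbation.

\begin{lemma}\label{l:step}
Let $h=(\id+Y)\circ k$, where $k\in\cH$ is $C^1$ and $Y$ is bounded and
Lipschitz. Assume that $(1+\Lip Y)(1+\Lip(k-\id))<1+t_0$, that
$\sup|Y|+\sup|k-\id|<r_0$, and that $\nu_h$ is absolutely continuous. Given
$\zeta>0$ there are $t,s\in(0,\zeta)$ and $Y'\in\cK(t,s)$ such that, for
\[
k'=(\id+\chi_s*Y)\circ k,\qquad h'=(\id+Y')\circ k',
\]
the measure $\nu_{h'}$ is absolutely continuous and
$\|\nu_{h'}-\nu_h\|_1<\zeta$.
\end{lemma}

\begin{proof}
Fix a small $t$ and let $s\to0$. For every $Y'\in\cK(t,s)$ we have
$h'\in\cH$ and $\sup|h'-h|\le Cs$, so $|y_j^{h'}-y_j^h|\le Cs$. The point
$z=kg(y_j^h)$ has an absolutely continuous law. Hence it is almost surely a
point of differentiability of $Y$ and a Lebesgue point of $DY$. At such a
point
\[
|\chi_s*Y(z)-Y(z)|=o(s),\qquad
\sup_{|z'-z|\le Cs}\|D(\chi_s*Y)(z')-DY(z)\|\to0 .
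\]
By the second relation, bounded convergence and Lemma~\ref{l:entropy},
\[
\int\log J_{k'g}\,d\nu_{h'}\to\int\log J_{hg}\,d\nu_h=\fh
\]
uniformly in $Y'$. So for small $s$, Lemma~\ref{l:fixed} applies to $k'$
with $\xi=t^2$ and $w=(d+1)t$. Let $Y'$ be the field it provides, and put
$\lambda'=(\id+Y')^{-1}_*\nu_{h'}$.

By the first relation, bounded convergence and \eqref{e:shadow}, the mean
of $|y_j^{h'}-y_j^h|$ is at most $Cts+o(s)$. Thus $\lambda'$ and $\nu_h$
can be coupled with mean distance at most $Cts+o(s)$, and
\[
\|\Psi_s*\lambda'-\nu_h\|_1\le\|\nabla\Psi_s\|_1\,(Cts+o(s))
+\|\Psi_s*\nu_h-\nu_h\|_1\le Ct+o(1).
\]
Now let $t\to0$, with $s$ small enough in terms of $t$. Together with
\eqref{e:weak}, the last estimate shows that $\lambda'\to\nu_h$ in measure.
Both are probability densities, so
$\|\lambda'-\nu_h\|_1=2\int(\nu_h-\lambda')^+\to0$ by dominated
convergence. Finally $\|(\id+Y')_*\nu_h-\nu_h\|_1\to0$, as one sees by
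approximating the density by a continuous function. Hence
$\|\nu_{h'}-\nu_h\|_1\to0$.
\end{proof}

Iterating the lemma we obtain $C^1$ maps $k_n$ and fields
$Y_n\in\cK(t_n,s_n)$ with
\[
k_{n+1}=(\id+\chi_{s_{n+1}}*Y_n)\circ k_n,\qquad h_n=(\id+Y_n)\circ k_n .
\]
We can arrange that $\sum t_n\le2t_1$, that $\sum t_ns_n<r_0$, and that
$(\nu_{h_n})$ is a Cauchy sequence in $L^1$. The hypotheses of the lemma
persist because $\prod(1+t_n)\le e^{t_0/2}<1+t_0$. Since
$\|Dk_{n+1}-Dk_n\|\le2t_n$, the maps $k_n$ converge in the $C^1$ topology
to some $h\in\cH$. Also $h_n\to h$ uniformly, so $\nu_h=\lim\nu_{h_n}$ is
absolutely continuous.

Multiply $h-\id$ by a fixed cut-off function which equals $1$ near
$\Lambda$ and is supported in the coordinate neighborhood. If $r_0$ is
small, the result is a diffeomorphism of the manifold which is $\eta$-close
to the identity. The measure $\nu_h$ is still invariant, and by
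\eqref{e:shadow} it is as close to $\nu$ as we wish. This proves
Theorem~\ref{t:fat}.

\subsection{Gaps between hyperbolic times}\label{ss:gaps}

Here we prove Theorem~\ref{t:gaps}.

\begin{lemma}\label{l:gap}
Under \emph{(H)}, for every $a>0$ there is $\ep=\ep(a,c,\eta)>0$ with the
following property. If a map generated by $\cG$ has a horseshoe of period
$N$ and rate $a/2$ on which $S_N\vf^L\ge-5cN/6$, then its weight is less
than $e^{-3\ep N}$.
\end{lemma}

\begin{proof}
Reduce $\eta$ so that $|\vf^L_{hg}-\vf^L_g|\le c/12$ whenever $h$ is
$\eta$-close to the identity. Let $3\ep$ be given by Theorem~\ref{t:fat}
for $a/2$ and $\eta$. The function $\vf^L_g$ is continuous. So a horseshoe
of weight at least $e^{-3\ep N}$ would give an ergodic absolutely
continuous measure with $\int\vf^L_{hg}\,d\mu>-c$, contradicting (H).
\end{proof}

Take $\kappa=\min\{a/2,\ep\}$. Fix a Borel partition of $M$ into $V$
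\emph{cells} with non-empty interior and diameter less than
$\delta(1-e^{-a/2})$. If $x\in H_n$ and $y$ lies in the cell of $x$, then
the image of the hyperbolic branch through $x$ is contained in
$B(y,\delta)$.

We define a graph whose vertices are the cells. For $\alpha=(Q,Q',l,k)$ and
a sequence in $\cG$, let $A_\alpha$ be the set of $x\in Q$ whose first
hyperbolic time is $l$, with $x_l\in Q'$ and
$\lfloor\sum_{j<l}E_j\rfloor=k$. Put
\[
w(\alpha)=\sup\cL^l1_{A_\alpha}(y),
\]
the supremum being over $y\in Q'$ and all sequences in $\cG$. It is finite
by \eqref{e:bounded}. If $w(\alpha)>0$, we call $\alpha$ an \emph{edge}
from $Q$ to $Q'$, of \emph{length} $l$ and \emph{excess} $k$. On $A_\alpha$
we have $\sum_{j<l}\vf_j\le0$ and $\vf_j\ge E_j-b$, so $k\le bl$. Thus
there are at most $V^2(bl+1)$ edges of length $l$.

\begin{lemma}\label{l:cycle}
There is $N_0=N_0(a,b,\ep,V)$ such that every simple cycle of total length
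$N\ge N_0$ and total excess at most $aN$ satisfies
$\prod w(\alpha)<e^{-\ep N}$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_p$ be the edges, so $p\le V$. For each $i$
choose a sequence, a point $y_i$ in the final cell of $\alpha_i$, and
finitely many preimages of $y_i$ in $A_{\alpha_i}$ whose contributions add
up to at least $w(\alpha_i)/2$. Their hyperbolic branches send
$\overline B(y_i,\delta)$ onto disjoint subsets of $B(y_{i-1},\delta)$,
where $y_0=y_p$.

Composing these branches gives a horseshoe of period $N$ and rate $a/2$ for
a map generated by $\cG$. By (D1) its weight is at least
$2^{-V}e^{-\kappa N}\prod w(\alpha_i)$. Since $\vf+E=\vf^L+2E$,
Lemma~\ref{l:pliss} and (D1) show that on this horseshoe
\[
S_N\vf^L\ge-aN-bV-2(aN+V)-\kappa N\ge-4aN\ge-5cN/6
\]
if $N$ is large. Now apply Lemma~\ref{l:gap}.
\end{proof}

It suffices to treat $n\ge N_0$. Call an edge $\alpha$ of length $l$
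\emph{marked} if $-\log w(\alpha)\ge\ep\max\{l,n\}/V$. By the count of
edges,
\[
\Sigma:=\sum_{\alpha\text{ marked}}w(\alpha)^{1/2}\le Ce^{-\beta n}.
\]
Fix a sequence in $\cG$. The successive hyperbolic times $T_1<T_2<\dots$ of
a point $x$ determine a path in the graph. Let $X_T(x)$ be the sum of
$-\log w(\alpha)$ over the marked edges that this path completes by time
$T$.

Prescribe these marked edges and their starting times. Apply
\eqref{e:bounded} to the stretch preceding each of them, and the definition
of $w$ to the edges themselves. This shows that the corresponding set of
points has volume at most $e^{\tau T}\prod K'w(\alpha)$. Summing over all
prescriptions,
\[
\int e^{X_T/2}\,dm\le e^{\tau T}(1+K'\Sigma)^T .
\]
By the Borel--Cantelli lemma,
\begin{equation}\label{e:XT}
\limsup_{T\to\infty}X_T/T\le2\tau+2K'\Sigma\quad\text{almost everywhere.}
\end{equation}

Let $x$ satisfy \eqref{e:XT} and have infinitely many hyperbolic times.
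From some time $T_{i_0}$ on, its path visits only cells which it visits
infinitely often. Thus the piece between $T_{i_0}$ and any later $T_i$ can
be closed by adding one of finitely many paths, which depend on $x$ but not
on $i$. Decompose the closed path into simple cycles.

Consider a cycle of length $N$ which contains an edge longer than $n$.
Either its excess is larger than $aN$, or by Lemma~\ref{l:cycle} it has an
edge with $-\log w(\alpha)\ge\ep N/V$. Such an edge is marked. Therefore
the edges longer than $n$ traversed before $T_i$ have total length at most
\[
\frac1a\sum_{j<T_i}E_j+\frac V\ep X_{T_i}+O_x(1).
\]
The proportion of time spent in long edges increases along a long edge and
decreases along a short one. So its upper limit can be computed along the
times $T_i$. Together with \eqref{e:XT} this proves Theorem~\ref{t:gaps}.

\section{Statistical stability for robustly non-uniformly expanding maps}
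\label{s:stab}

Let $f$ be robustly non-uniformly expanding and fix $L$. There are $\eta>0$
and a neighborhood $\cU\subset\cU(L)$ of $f$ such that $h\circ g\in\cU(L)$
whenever $g\in\cU$ and $h$ is $\eta$-close to the identity. By the Ergodic
Theorem, (H) holds for $\cG=\{g\}$ for every $g\in\cU$. If $f$ is robust
for random orbits, it holds for every $\cG\subset\cU$. We treat the two
cases together. In the deterministic case all sequences are constant and
all laws $\theta$ are Dirac masses. Unless stated otherwise, $a=c/12$. For
local diffeomorphisms we take $L$ so large that $E_g=0$ on $\cU$.

\subsection{The characterization of stability}

Here we prove Theorem~\ref{t:main}, together with item (2) and the converse
in Theorem~\ref{t:random}.

The implication (2)$\Rightarrow$(1) is trivial. If $f$ is a non-uniformly
expanding local diffeomorphism with exponent bound $c$, then
$\{\nu:\int\vf_f\,d\nu<-c/2\}$ is a neighborhood of $\cA(f)$. This gives
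(3)$\Rightarrow$(2) and the converse in Theorem~\ref{t:random}.

\subsubsection{Robustness implies stability}

The next lemma is a standard volume estimate; compare \cite{CE,AS}. It
plays the role that semicontinuity of entropy has in \cite{Ar}.

\begin{lemma}\label{l:count}
Let $f$ be a $C^1$ local diffeomorphism and let $\nu$ be an invariant
probability measure with $h_\nu(f)<\int\log J_f\,d\nu$. There are an open
neighborhood $\cN_\nu$ of $\nu$ and a $C^1$ neighborhood of $f$ such that,
for every sequence in the latter, almost every orbit has no limit measure
in $\cN_\nu$.
\end{lemma}

\begin{proof}
Take a finite partition $\cP$ with $\nu$-null boundary such that all maps
near $f$ are injective on its elements. Put $I=\int\log J_f\,d\nu$, and
choose $q$ and $\zeta>0$ with
$\frac1qH_\nu(\bigvee_{j<q}f^{-j}\cP)<I-3\zeta$. Suppose that the two
neighborhoods are small and that $\frac1T\sum_{j<T}\delta_{x_j}\in\cN_\nu$.
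Then the frequencies of words of length $q$ in the $\cP$-itinerary of $x$
are close to their $\nu$-probabilities, and $J_{g^T}(x)\ge e^{(I-\zeta)T}$.
For large $T$ at most $e^{(I-2\zeta)T}$ itineraries have such frequencies.
The map $g^T$ is injective on the set of points with a given itinerary. So
all these points $x$ fill a volume of at most $e^{-\zeta T}$, and the
Borel--Cantelli lemma applies.
\end{proof}

Suppose that $f$ is a robust local diffeomorphism and that stability fails
for an open set $\cN\supset\cA(f)$. Cover the measures considered in
Lemma~\ref{l:count} by countably many of the sets $\cN_\nu$. For each large
$k$ take a sequence of maps $1/k$-close to $f$ and an orbit with a limit
measure $\nu_k\notin\cN$. We can choose its initial point outside the null
sets given by these countably many applications of Lemma~\ref{l:count}, by
\eqref{e:robust} and by Theorem~\ref{t:gaps}. It has infinitely many
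hyperbolic times by Lemma~\ref{l:pliss}. Along a subsequence
$\nu_k\to\nu\notin\cN$. The measure $\nu$ is $f$-invariant and satisfies
$h_\nu(f)\ge\int\log J_f\,d\nu$.

Since $\log J_f$ is Lipschitz, (D1) and (D2) hold for these sequences with
$\delta$ and $K$ independent of $k$, and with $\tau=\tau_k\to0$. Consider
the open set
\[
O_n=\{x:S_j\vf_f(x)>-aj/2\text{ for all }n\le j\le2n\},
\]
where the sums are taken along $f$. If $k$ is large in terms of $n$ and
$x_i\in O_n$, then $[i+n,i+2n]$ contains no hyperbolic time for $x$. So
$\nu_k(O_n)\le C(\tau_k+Ke^{-\beta n})$, and hence
$\nu(O_n)\le CKe^{-\beta n}$. It follows that
$\lim\frac1jS_j\vf_f\le-a/2$ at $\nu$-almost every point. Thus all Lyapunov
exponents of $\nu$ are positive. By Ruelle's inequality $\nu$ satisfies the
Entropy Formula, so $\nu\in\cA(f)$, a contradiction. This proves
(2)$\Rightarrow$(3) and Theorem~\ref{t:random}(2).

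\subsubsection{The exponent bound is automatically uniform}

Assume condition (1) of Theorem~\ref{t:main} on an open neighborhood of
$f$. A map with a critical point is a $C^1$ limit of maps which are affine
and non-invertible in charts near that point, and these violate (1). So the
neighborhood consists of local diffeomorphisms.

Suppose first that $d=1$. If the lifted images of an interval had bounded
length, then $|Df^n|\le n^2$ for all large $n$ at almost every point of it,
contradicting (1). Hence $|\deg f|\ge2$, and the usual semiconjugacy to a
linear expanding map is a conjugacy. In particular periodic measures are
dense among the invariant ones. A periodic orbit whose exponent is smaller
than a small positive constant can be made attracting by a small $C^1$
perturbation, which (1) forbids. So the exponents of all invariant measures
are bounded below by a positive constant, and (2) follows.

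From now on $d\ge2$.

\begin{lemma}\label{l:conj}
Given $\eta>0$ there is $c>0$ with the following property. For every $C^1$
local diffeomorphism $g$ and every non-atomic ergodic measure $\nu$, there
is a diffeomorphism $h$, $\eta$-close to the identity in the $C^1$
topology, such that
\[
\int\vf_{hgh^{-1}}\,d(h_*\nu)\ge\int\vf_g\,d\nu+c .
\]
\end{lemma}

\begin{proof}
Fix $t>0$ small compared with $\eta$. Conjugate the shear
$x\mapsto x+ts\sin(x_2/s)e_1$ of $\bR^d$ by a uniformly distributed
translation modulo its period and by an independent uniformly distributed
orthogonal map. At every point its derivative $D$ has the law of
$O(I+t\cos\psi\;e_1\otimes e_2)O^{-1}$, with $O$ and $\psi$ independent and
uniform. The inverse transpose of $D$ has the same law.

If $\det A=1$, the mean of $|Au|^{-d}$ over the unit sphere is $1$. By
Jensen's inequality the mean of $\log|Au|$ is then positive, unless $A$ is
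orthogonal. So $c=\bE\log|Du|$ is positive and does not depend on the unit
vector $u$. Testing on a top singular vector twice, we get
\begin{equation}\label{e:gain}
\bE\log\|DA(D')^{-1}\|\ge\log\|A\|+2c
\end{equation}
for every invertible $A$ and independent copies $D,D'$.

The fixed points of $g$ form a $\nu$-null set. So there are finitely many
disjoint compact sets $K_i$ of small diameter, with
$g(K_i)\cap K_i=\emptyset$, whose union has measure as close to $1$ as we
like. In normal coordinates on disjoint neighborhoods of the $K_i$, let $h$
be given by independent copies of the random shear, cut off away from
$K_i$. For small $s$ the map $h$ is $\eta$-close to the identity. Now
\[
\vf_{hgh^{-1}}(h(x))=\log\|Dh(x)\,Dg(x)^{-1}\,Dh(g(x))^{-1}\|,
\]
and \eqref{e:gain} applies when both $x$ and $g(x)$ lie in $\bigcup K_i$.
The errors due to the charts and to the remaining points can be made
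smaller than $c$. So some realization of $h$ has the required property.
\end{proof}

Conjugation preserves absolute continuity. By (1) and Lemma~\ref{l:conj},
there is $c>0$ such that $\int\vf_g\,d\mu\le-c$ for every ergodic
absolutely continuous measure $\mu$ of every $g$ near $f$. Thus (H) holds
for $\cG=\{g\}$, with the same $c$ and $\eta$, for all $g$ in a smaller
neighborhood. We show that each such $g$ has exponent bound $c/2$.

Suppose that $\limsup\frac1TS_T\vf_g>-c/2$ on a set of positive volume. By
(1) and Lemma~\ref{l:pliss} there is $a\in(0,c/6]$ such that a positive
volume subset of it consists of points with infinitely many hyperbolic
times. By uniform continuity of $Dg$, condition (D1) holds for some
$\delta$, and (D2) holds for every $\tau>0$ with some $K=K(\tau)$. Let
$n\to\infty$ and then $\tau\to0$ in Theorem~\ref{t:gaps}. We find that the
hyperbolic times of almost all these points satisfy $T_{i+1}/T_i\to1$. So
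$S_T\vf_g>-cT/2$ for infinitely many hyperbolic times $T$, and for
infinitely many of them $x_T$ lies in the same cell.

We replace $x$ by one of its iterates in that cell. This yields a cell $Q$
such that a set of positive volume is contained in the upper limit of the
sets
\[
A_T=\{x\in Q\cap H_T:\ g^T(x)\in Q,\ S_T\vf_g(x)>-2cT/3\}.
\]
Hence for arbitrarily large $T$ we have $m(A_T)>T^{-2}$, and so
$\cL^T1_{A_T}(y)>T^{-2}$ for some $y\in Q$. The corresponding hyperbolic
branches form a horseshoe of rate $a/2$ and weight at least
$T^{-2}e^{-\ep T}$, on which $S_T\vf_g\ge-5cT/6$. This contradicts
Lemma~\ref{l:gap} and completes the proof of Theorem~\ref{t:main}.

\subsection{Maps with critical sets}

Here we prove Theorem~\ref{t:critical} and Theorem~\ref{t:random}(1).

Let $\cG\subset\cU_R$. The least singular value $e^{-\vf_g}$ is uniformly
Lipschitz, and $|\nabla\log J_g|\le Ce^{\vf_g}\le Ce^{L+E_g}$. So (D1)
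holds when $\delta$ is a small multiple of $\kappa e^{-L}$. By
Lemma~\ref{l:branch}, (D2) holds with $\tau=0$ and a uniform $K$. Below,
$C$ and $\beta$ may depend on $L$ and $R$, while $C_M$ depends only on $M$.

Let $\theta$ be a law on $\cG$, and let $\mu=\rho m$ be a stationary
measure with $\zeta:=\iint E_g\,d\mu\,d\theta<\infty$. Write
$\bP=\theta^{\bN}\times\mu$, and write $\bE$ for the mean over sequences.
The operator $P=\bE\cL^1$ is a positive contraction of $L^1(m)$, and
$P\rho=\rho$. We claim that for all $i,n\ge1$
\begin{equation}\label{e:tail}
\bP\big([i,i+n]\text{ contains no hyperbolic time}\big)
\le\zeta/a+Ce^{-\beta n}.
\end{equation}
Indeed, if the orbit shifted by $l$ lies in this event, then $[l+i,l+i+n]$
contains no hyperbolic time for $x$. Where $\overline E<a$, there are
infinitely many hyperbolic times, by \eqref{e:robust} and
Lemma~\ref{l:pliss}. There Theorem~\ref{t:gaps} bounds the frequency of
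such $l$ by $\overline E/a+Ce^{-\beta n}$. Where $\overline E\ge a$ this
bound is trivial. Integrating and using the Ergodic Theorem gives
\eqref{e:tail}.

For $u\in L^1(m)$ and small $s>0$ put
\[
\Omega_u(s)=s^{-d}\iint_{\dist(y,z)\le s}|u(y)-u(z)|\,dm(y)\,dm(z)
\le C_M\|u\|_1 .
\]
Let $u_s(y)$ be the average of $u$ with the weight
$(1-\dist(y,\cdot)/s)^+$. Then
\begin{equation}\label{e:smooth}
\|u-u_s\|_1\le C_M\Omega_u(s),\qquad
\|u_s\|_{\Lip}\le C_Ms^{-d-1}\|u\|_1 .
\end{equation}

\begin{lemma}\label{l:reg}
Let $n\ge1$, $L'>L$ and $s\le r:=\delta e^{-(n+1)(L'+a)}$. Then
\[
\Omega_\rho(s)\le C_M\Big(\frac\zeta a+Ce^{-\beta n}
+\frac{n\zeta}{L'-L}+C\frac sr\Big).
\]
\end{lemma}

\begin{proof}
Put $T=i+n$. Let $G$ be the event that $[i,T]$ contains a hyperbolic time
and that $\vf_j\le L'$ for $i\le j<T$. By \eqref{e:tail} and Markov's
inequality, $\bP(G^c)$ is at most the sum of the first three terms in the
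parentheses.

On $G$ we pull back $B(x_T,r)$ to the hyperbolic time using $\vf_j\le L'$,
and from there on using Lemma~\ref{l:branch}. A point at distance at most
$s$ from $x_T$ is pulled back to within
$(s/r)\delta e^{-E_j-a(T-j)/2}$ of $x_j$, for every $j<T$. So the
logarithms of the Jacobians of $g^T$ at the two initial points differ by at
most $Cs/r$. Distinct preimages of $x_T$ give distinct pull-backs. Hence,
if $v\ge0$ is Lipschitz and $\dist(y,z)\le s$,
\[
\cL^T(v1_G)(y)\le e^{Cs/r}\,\cL^T\big(v+\delta e^{-aT/2}\Lip v\big)(z).
\]
This bounds $(P^Tv(y)-P^Tv(z))^+$. Integrating, and using the symmetry
between $y$ and $z$, we get
\[
\Omega_{P^Tv}(s)\le C_M\Big(\bE\int_{G^c}v\,dm+C\frac sr\|v\|_1
+Ce^{-aT/2}\Lip v\Big).
\]
Since $\|P^Tv-\rho\|_1\le\|v-\rho\|_1$, it remains to let $i\to\infty$ and
then $v\to\rho$ in $L^1$.
\end{proof}

Apply the lemma to $\rho_k$ for large $k$. By \eqref{e:slow} we can choose
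$L$ so that the first term is small. Then we choose $n$, $L'$ and $s$, in
this order, so that the other three are small. Thus
$\lim_{s\to0}\limsup_k\Omega_{\rho_k}(s)=0$. By \eqref{e:smooth} and the
Arzel\`a--Ascoli theorem, $(\rho_k)$ is relatively compact in $L^1$. Its
accumulation points are $f$-invariant because the maps converge uniformly
to $f$. This proves both statements.

\subsection{H\"older continuity of physical measures}

Here we prove Theorem~\ref{t:holder}(2) and Theorem~\ref{t:random}(3).

Now $f$ is a local diffeomorphism, so $\zeta=0$ and $P$ preserves
integrals. We may assume $f\in\cU_R$. Taking $L'=L+1$ and $n$ a small
multiple of $\log(1/s)$ in Lemma~\ref{l:reg}, we find $\gamma_0>0$ such
that
\begin{equation}\label{e:besov}
\Omega_\rho(s)\le Cs^{\gamma_0}
\end{equation}
for every stationary density of every law on $\cU_R$.

By Lemma~\ref{l:pliss}, the hyperbolic times of almost every orbit have
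lower density at least $(c-a)/b$. Together with \eqref{e:bounded}, this
shows that for every cell $Q$ the functions
\begin{equation}\label{e:cesaro}
\frac1T\sum_{j=1}^T\bE\,\cL^j1_{Q\cap H_j}
\end{equation}
are uniformly bounded, and that their integrals stay away from zero for
large $T$. So a weak$^*$ limit of $\frac1T\sum_{j\le T}(P^j1_Q)m$ is
stationary and has a non-zero absolutely continuous part. This part is
itself stationary. Thus stationary densities exist.

\begin{lemma}\label{l:lower}
If $v\ge0$ is Lipschitz, $j\ge1$ and $Q$ is a cell, then on $Q$
\[
P^j\big(v+\delta e^{-aj/2}\Lip v\big)\ge
\frac1K\,\bE\int_{H_j\cap\{x_j\in Q\}}v\,dm .
\]
\end{lemma}

\begin{proof}
For $y,z\in Q$ the hyperbolic branches give
$\cL^j(v1_{H_j})(y)\le K\cL^j(v+\delta e^{-aj/2}\Lip v)(z)$. Integrate over
$y\in Q$ and over the sequence.
\end{proof}

\begin{lemma}\label{l:overlap}
Suppose that $\cA(f)=\{\mu_f\}$. After shrinking $\cU$, there are $j_0$ and
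$\sigma>0$ such that, for any cells $Q,Q'$ and the operators $P,P'$ of any
two laws on $\cU_R$,
\[
\int\min\{P^j1_Q,(P')^{j'}1_{Q'}\}\,dm\ge\sigma
\quad\text{for some }j,j'\le j_0 .
\]
\end{lemma}

\begin{proof}
There are finitely many cells, and for fixed $j$ the function $\cL^j1_Q$
depends continuously in $L^1$ on the maps. So it suffices to prove that the
integral is positive for some $j,j'$ when both laws are the Dirac mass at
$f$.

The basin of $\mu_f$ has full volume. Hence a weak$^*$ limit in $L^\infty$
of \eqref{e:cesaro} is a non-zero function bounded by $m(Q)\rho_f$.
Therefore some $\cL^j1_Q$ is positive on a set of positive $\mu_f$-measure.
The same holds for $Q'$. By ergodicity, some image of the first set meets
the second in positive measure.
\end{proof}

Let $\rho,\rho'$ be any stationary densities of laws $\theta,\theta'$ on
$\cU_R$. Put $u=\rho-\rho'$, $D=\|u^+\|_1=\|u^-\|_1$ and
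$W=W(\theta,\theta')$. Pairing the preimages of a point under two nearby
maps gives $\|(P-P')v\|_1\le CW\|v\|_{\Lip}$. Now $Pu-u=(P'-P)\rho'$ and
$P'u-u=(P'-P)\rho$. By \eqref{e:smooth} and \eqref{e:besov}, both have norm
at most $\xi:=CW^{\gamma_1}$, for some $\gamma_1>0$. Since
$P(u^+)\ge(Pu)^+$,
\[
\|P(u^+)-u^+\|_1=2\int\big(u^+-P(u^+)\big)^+dm\le2\int(u-Pu)^+dm\le\xi .
\]
Likewise $\|P'(u^-)-u^-\|_1\le\xi$.

Given a large $n$, put $s=e^{-an/(4d+4)}$ and $v=(u^+)_s$. Since
$\Omega_{u^+}\le\Omega_\rho+\Omega_{\rho'}$, there is
$\beta_1\in(0,\beta]$ such that $\|v-u^+\|_1$ and $e^{-an/2}\Lip v$ are at
most $Ce^{-\beta_1n}$. As $u^+\le\rho$, estimate \eqref{e:tail} gives
\[
\sum_{j=n}^{2n}\bE\int_{H_j}v\,dm\ge D-Ce^{-\beta_1n}.
\]
Put $t=(D-Ce^{-\beta_1n})^+/(KV(n+1))$ and $\xi_n=n\xi+e^{-\beta_1n}$. For
some $j\in[n,2n]$ and some cell $Q$, the left-hand side in
Lemma~\ref{l:lower} is at least $t$ on $Q$. It is also within $C\xi_n$ of
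$u^+$ in $L^1$. Hence
\[
\|(t1_Q-u^+)^+\|_1\le C\xi_n .
\]
In the same way $\|(t1_{Q'}-u^-)^+\|_1\le C\xi_n$ for some cell $Q'$.

We apply to these inequalities the iterates given by
Lemma~\ref{l:overlap}. The functions $u^\pm$ change by at most $j_0\xi$,
and $\min\{u^+,u^-\}=0$. So $t\sigma\le C\xi_n$, that is,
\[
D\le Cn\big(n\xi+e^{-\beta_1n}\big)\quad\text{for all large }n .
\]
If $\theta=\theta'$, then $\xi=0$ and so $D=0$, which is uniqueness. In
general we take $n$ close to $\beta_1^{-1}\log(1/\xi)$ and obtain
$D\le C\xi^{1/2}\le CW^{\gamma_1/2}$. This proves both statements.

\subsection{Decay of correlations}\label{ss:mixing}

Here we prove Theorem~\ref{t:holder}(1). We use operator renewal sequences,
as in Sarig \cite{Sa}, with Lipschitz weights in place of a Markov
structure. Let $\mu=\rho m\in\cA(f)$ be ergodic, and let $\cL$ be the
transfer operator of $f$.

Let $O$ be the open set of points near which $\rho$ is essentially bounded
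away from zero. Then $f(O)\subset O$. To see that $O\ne\emptyset$, average
Lemma~\ref{l:lower} over $j\le T$, let $T\to\infty$, and then let
$v\to\rho$. Since hyperbolic times have lower density at least $(c-a)/b$,
we find that $\rho$ is bounded below on some cell.

Almost every point of $O$ has arbitrarily large hyperbolic times, so $O$
contains a ball of radius $\delta$. Thus the compact set
\[
\Gamma=\{x:B(x,\delta/2)\subset O\}
\]
has non-empty interior. By Lemma~\ref{l:branch},
$f^n(\Gamma\cap H_n)\subset\Gamma$. On the closed $\delta/4$-neighborhood
$\Gamma'$ of $\Gamma$ we have $m\le C\mu$. Put $\psi=\vf_f+a$. Applying
\eqref{e:tail} with $2a=c/6$ in place of $a$, we find $\beta'>0$ such that,
for every $A>0$,
\begin{equation}\label{e:lebtail}
m\Big\{x\in\Gamma':\min_{0\le j<n}S_j\psi(x)\ge-A\Big\}
\le C_Ae^{-\beta'n}.
\end{equation}

For a large $A\ge1$ define
\[
p_n=\min\Big\{1,\Big(A+\min_{0\le j\le n}S_j\psi\Big)^+\Big\},\qquad
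w_n=p_{n-1}-p_n,\qquad R_nv=\cL^n(w_nv).
\]
Then $p_0=1$ and $0\le w_n\le1$. If $w_n(x)>0$, then $x\in H_n$,
$p_{n-1}(x)>0$ and $n\ge(A-1)/b$. Let $\cB$ be the space of complex
Lipschitz functions on $M$ which vanish outside $\Gamma$. If $v\in\cB$,
then $R_nv$ vanishes outside $\Gamma$.

Let $\dist(y,z)<\delta/8$. Consider an inverse branch $F$ of $f^n$ on
$B(y,\delta/8)$ such that $w_nv$ is non-zero at $F(y)$ or at $F(z)$. It is
the restriction of a hyperbolic branch. So $\log|\det DF|$ and the
functions $S_j\psi\circ F$, $j\le n$, have uniformly bounded Lipschitz
constants, and the same is true of $w_n\circ F$. The image of $F$ lies in
the set in \eqref{e:lebtail} with $A+C$ in place of $A$. These images are
disjoint, so the sum of $|\det DF(y)|$ over such branches is at most
$q_n=\min\{C,C_Ae^{-\beta'n}\}$, where $C$ does not depend on $A$. It
follows that
\[
\|R_nv\|_\infty\le q_n\|v\|_\infty,\qquad
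\Lip(R_nv)\le q_n\big(e^{-an/2}\Lip v+C\|v\|_\infty\big).
\]

Fix $1<r<\min\{e^{a/2},e^{\beta'}\}$. Then $R(z)=\sum z^nR_n$ is
holomorphic on $|z|<r$. Since $R_n=0$ for $n<(A-1)/b$, we can choose $A$ so
large that
\[
\Lip(R(z)v)\le\tfrac12\Lip v+C_A\|v\|_\infty,\qquad
\|R(z)v\|_\infty\le C_A\|v\|_\infty .
\]
By Hennion's theorem \cite{He}, the essential spectral radius of $R(z)$ on
$\cB$ is at most $1/2$. As $R(0)=0$, the analytic Fredholm theorem shows
that $(I-R(z))^{-1}$ is meromorphic on $|z|<r$.

The identity $\cL^nv=\cL^n(p_nv)+\sum_{j=1}^n\cL^{n-j}R_jv$ gives, for
$|z|<1$,
\[
\sum_{n\ge0}z^n\cL^n=\Big(\sum_{n\ge0}z^n\cL^n(p_n\,\cdot\,)\Big)
(I-R(z))^{-1}
\]
as operators from $\cB$ to $L^1$. By \eqref{e:lebtail} the first factor on
the right is holomorphic on $|z|<r$. So the left-hand side extends
meromorphically to this disc. Its coefficients are bounded, so its finitely
many poles on the unit circle are simple. Therefore there are distinct
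numbers $\lambda_i$ of modulus one, non-zero operators $\Pi_i$ and
$\vartheta<1$ such that
\[
\Big\|\cL^nv-\sum_i\lambda_i^n\Pi_iv\Big\|_1\le C\vartheta^n\|v\|_{\Lip}
\quad\text{for }v\in\cB .
\]

Taking Ces\`aro means, we see that $\cL\Pi_iv=\lambda_i\Pi_iv$ and that
$\Pi_iv$ vanishes outside $\{\rho>0\}$. Its modulus is invariant, hence a
multiple of $\rho$. So $\lambda_i$ is an eigenvalue of the isometry
$u\mapsto u\circ f$ of $L^2(\mu)$. Conversely, an eigenfunction of this
isometry has constant modulus, so it has non-zero integral against some
$v\in\cB$. Its eigenvalue is then one of the $\lambda_i$. By ergodicity the
eigenvalues form a group. Thus $\lambda_i^p=1$ for some $p\ge1$ and all
$i$, and
\[
\|\cL^{n+p}v-\cL^nv\|_1\le C\vartheta^n\|v\|_{\Lip}\quad\text{for }v\in\cB.
\]

Fix a probability density $v_0\in\cB$. The averages
$\frac1p\sum_{i<p}\cL^{k+i}v_0$ converge to $\rho$ with error
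$O(\vartheta^k)$. For a Lipschitz function $u$ we have
$u\,\cL^kv_0=\cL^k((u\circ f^k)v_0)$, and $(u\circ f^k)v_0\in\cB$ has norm
at most $Ce^{bk}\|u\|_{\Lip}$. Hence
\[
\|\cL^{n+p}(u\rho)-\cL^n(u\rho)\|_1\le
C\big(\vartheta^k+\vartheta^ne^{bk}\big)\|u\|_{\Lip}.
\]
Taking $k$ to be a small multiple of $n$, we see that $\cL^{pn}(u\rho)$
converges exponentially fast in $L^1$. By the Ergodic Theorem its limit is
$\rho$ times the conditional expectation of $u$ on the $f^p$-invariant
sets. Restricting to one of the finitely many ergodic components of $\mu$
for $f^p$ proves Theorem~\ref{t:holder}(1).

\subsection{The H\"older exponent can be arbitrarily small}

Here we prove Proposition~\ref{p:sharp}. Let $0<\lambda<1/2$ and let
$\ell>0$ be small. Take a smooth function $0\le\chi\le1$ on $\bR/\bZ$ which
equals $1$ for $|x|\le\ell/2$, vanishes for $|x|\ge\ell$, and has
$|\chi'|\le4/\ell$. Define
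\[
f(x,y)=\Big(5x,\ 2y-(2-\lambda)\chi(x)\frac{\sin2\pi y}{2\pi}\Big).
\]
The vertical derivative lies in $[\lambda,4]$. We have $\vf_f=-\log2$ for
$|x|\ge\ell$, and $\vf_f\le\log(C/(\lambda\ell))$ everywhere. So if $\ell$
is small in terms of $\lambda$, then $\vf_f(x,y)\le\psi(x)$ for a
continuous function $\psi$ with $\int\psi\,dx<0$.

A wide constant cone around the horizontal direction is invariant under all
maps $C^1$-close to $f$. These maps multiply the horizontal component of
its vectors by nearly $5$. We repeat the proof of Lemma~\ref{l:count} on
each horizontal circle, with itineraries of the first coordinate and with
length in place of volume. It shows that, as the perturbations tend to
zero, the first marginals of the limit measures of typical orbits can
accumulate only on measures of entropy $\log5$ for $x\mapsto5x$. The only
such measure is Lebesgue measure. So $f$ is robustly non-uniformly
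expanding, even for random orbits.

Every non-empty open set has an image which meets the invariant circle
$x=1/2$, near which $f(x,y)=(5x,2y)$. A later image contains a neighborhood
of this circle, and a still later one is $\bT^2$. Hence the set $O$ of
Subsection~\ref{ss:mixing} equals $\bT^2$. So $\cA(f)$ consists of a single
measure $\mu$, whose density is bounded below.

For a small $r_0$, the map $f^n$ sends the rectangle
$|x|\le5^{-n}\ell/2$, $|y|\le r_0$ into the strip $|y|\le(2\lambda)^n$.
Therefore
\[
\mu\{|y|\le r\}\ge C^{-1}r^\alpha\quad\text{for }r=(2\lambda)^n,
\qquad\text{where }\alpha=\frac{\log5}{\log(1/(2\lambda))}.
\]
Let $f_t$ be the conjugate of $f$ by the translation by $(0,t)$. Its
invariant density is $\rho_f(x,y-t)$. If
$\|\rho_{f_t}-\rho_f\|_1\le C|t|^\gamma$, then
\[
\mu\{|y|\le r\}\le\mu\{|y-t|\le r\}+C|t|^\gamma .
\]
Averaging over $0\le t\le\sqrt r$ gives
$\mu\{|y|\le r\}\le2\sqrt r+Cr^{\gamma/2}$, and so $\gamma\le2\alpha$. Since
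$\alpha\to0$ as $\lambda\to0$, Proposition~\ref{p:sharp} follows.

\end{document}
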